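\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,esint,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}[1]{\mathbf{#1}}
\newcommand{\1}{{\bf 1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\title{Stable recovery of a shear modulus of bounded variation from one internal displacement field, and the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
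\maketitle

\begin{abstract}
We study the recovery of a shear modulus, in dimension two or three, from one static displacement field whose strain is bounded and uniformly invertible. No boundary information is used. Ammari, Bretin, Millien and Seppecher obtained Lipschitz stability when the strain is piecewise $W^{1,p}$, $p>d$. We prove Lipschitz stability among bounded moduli, with no smoothness assumption on the strain, whenever the true modulus is in $BV$ or in $W^{s,p}$ with $sp\ge1$. The $L^2$ estimate is global in dimension two and interior in dimension three. Uniqueness still holds when the $L^1$ modulus of continuity is $o(\rho\log\frac1\rho)$. We construct a medium for which this modulus is $O(\rho\log\frac1\rho)$ and uniqueness fails. In particular the condition $sp\ge1$ is sharp.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35R30, 35B35, 74B05.

\noindent\textbf{Keywords.} Elastography, Inverse Problem, Bounded Variation, Laminates.

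\tableofcontents

\section{Introduction}

Elastography turns images of a deforming tissue into a map of its stiffness. A static experiment has three stages:
\begin{enumerate}
\item[(i)] a load is applied to the medium;
\item[(ii)] the displacement $\g u$ is measured in a region of interest $\Omega\subset\R^d$, $d\in\{2,3\}$;
\item[(iii)] the elastic parameters are computed from $\g u$.
\end{enumerate}
This article concerns the last stage, for the shear model
\[
\nabla\cdot(\mu\nabla^s\g u)=0\quad\text{in }\Omega,\qquad \nabla^s\g u:=\tfrac12(\nabla\g u+\nabla\g u^T).
\]
Nothing is known on $\partial\Omega$, so the modulus $\mu$ can at best be found up to a constant factor. Tissues contain interfaces, and it matters how rough $\mu$ may be.

\subsection{Scientific context}

When the strain $S=\nabla^s\g u$ is smooth and invertible, the equation gives $\nabla\log\mu=-S^{-1}\nabla\cdot S$. This observation underlies the formulas of \cite{BO} and the estimates of \cite{BBIM,WS}. For Lipschitz moduli, H\"older stability without invertibility is proved in \cite{DFRV}, at the price of boundary information.

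The work closest to ours is that of Ammari, Bretin, Millien and Seppecher \cite{ABMS}, who allow discontinuities. They prove an $L^2$ estimate for piecewise $W^{1,p}$ strains, $p>d$, on a finite smooth partition. For the wider class $SBV^p$ they address the null space only. Two later papers continue their analysis:
\begin{itemize}
\item[(i)] \cite{BMS} treats the discretization, and points out that the minimal conditions on $S$ for a closed range are unknown;
\item[(ii)] \cite{BKS} treats several parameters, for strains in $W^{1,p}$, $p>d$.
\end{itemize}
In \cite{ABMS,BKS} the equation is multiplied by $S^{-1}$, which must therefore be differentiated. We do not differentiate the strain. We count instead the cubes on which the error exceeds the noise level.

Several ingredients are borrowed. Measuring flatness by the failure of monotonicity along lines is an idea of Cheeger, Kleiner and Naor \cite{CKN}. Weighted counts of cubes for $BV$ functions appear in \cite{CDDD}, and the splitting in Lemma \ref{lem:dec} is modelled on the lifting theory of \cite{BBM}. Tangential differentiation in laminates comes from \cite{CKV}, and testing with the measured field is as in \cite{Al,DFRV}. The counterexample combines branching, as in \cite{KM}, with a conic solution operator of the type described in \cite{IMOT}.

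\subsection{Outline of the article and the main results}

The article has three parts:
\begin{itemize}
\item[(i)] the setting and the known estimate (Section \ref{sec:pb});
\item[(ii)] uniqueness and stability (Section \ref{sec:main});
\item[(iii)] counterexamples showing where these results stop (Section \ref{sec:ex}).
\end{itemize}
The strain is assumed bounded and uniformly invertible, as in \cite{ABMS}. The main result (Theorems \ref{th:lip} and \ref{th:noise}) is that a modulus $\tilde\mu$ reconstructed from noisy data $\tilde{\g u}$ satisfies
\[
\norm{\tilde\mu-\mu}{L^{d/(d-1)}(\Omega)}+\norm{\tilde\mu-\mu}{L^2(\Omega')}\le C\norm{\nabla^s\tilde{\g u}-\nabla^s\g u}{L^\infty(\Omega)},\qquad\Omega'\Subset\Omega,
\]
as soon as $\mu\in BV(\Omega)$, or $\mu\in W^{s,p}(\Omega)$ with $0<s\le1$ and $sp\ge1$. The jump set may be dense and a Cantor part is allowed. If the strain error is only small in $L^2$, we obtain a logarithmic estimate (Theorem \ref{th:log}).

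Theorems \ref{th:null} and \ref{th:ex} locate the threshold for uniqueness. It holds if $\mu$ has $L^1$ modulus of continuity $o(\rho\log\frac1\rho)$, and can fail if this modulus is $O(\rho\log\frac1\rho)$. So the Sobolev scale splits in two: there is Lipschitz stability for $sp\ge1$, and not even uniqueness for $sp<1$.

The reconstruction differs from that of \cite{ABMS} in two ways. It is sought among bounded functions, and for the Lipschitz estimate the residual is measured in $W^{-1,\infty}$ instead of $H^{-1}$. Proposition \ref{prop:norms} shows that the $H^{-1}$ inequality behind \cite{ABMS} is false in $BV$. It also shows that $\Omega'$ cannot in general be replaced by $\Omega$ in our $L^2$ inequality when $d=3$.

\section{The inverse problem}\label{sec:pb}

\subsection{The weak formulation}

Throughout, $\Omega$ is a bounded connected Lipschitz domain and $d'=d/(d-1)$.

\begin{definition}
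Let $M\ge1$. A pair $(\mu,\g u)$ with $\g u\in H^1_\loc$ and $S=\nabla^s\g u$ is admissible if
\[
M^{-1}\le\mu\le M,\qquad |S|\le M,\qquad|\det S|\ge M^{-1},\qquad\nabla\cdot(\mu S)=0 .
\]
The stress is $\sigma=\mu S$. The shear-to-force operator is $A_{\g u}\tilde\mu=-\nabla\cdot(\tilde\mu S)$.
\end{definition}

Forces are measured by $\norm{\g f}{-1,r}=\inf\{\norm{F}{L^r(\Omega)}:\g f=\nabla\cdot F\}$. For $r=2$ this is an $H^{-1}$ norm. Given $\tilde\mu\in L^\infty(\Omega)$, we put $\alpha=\tilde\mu/\mu$ and write $-A_{\g u}\tilde\mu=\nabla\cdot F$. Then
\begin{equation}\label{eq:alpha}
\nabla\cdot\sigma=0,\qquad\nabla\cdot(\alpha\sigma)=\nabla\cdot F,
\end{equation}
and we have to show that $\alpha$ is close to a constant. Adding a constant to $\alpha$ does not affect \eqref{eq:alpha}.

\subsection{Existing stability results}

The following statement is recalled for comparison and is not used in the proofs.

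\begin{theorem}[{\cite[Theorems 3, 5 and 6]{ABMS}}]\label{th:old}
Let $S$ be uniformly invertible and of class $W^{1,p}$, $p>d$, on each piece of a finite smooth partition of $\Omega$. Let $A_{\g u}\mu=0$ and $\norm{\mu}{L^2}=1$. Then $A_{\g u}:L^2\to H^{-1}$ has null space $\R\mu$ and closed range. A minimizer $\tilde\mu$ of $\norm{A_{\tilde{\g u}}\,\cdot\,}{H^{-1}}$ on the unit sphere of $L^2$, with $\int\mu\tilde\mu>0$, satisfies $\norm{\tilde\mu-\mu}{L^2}\le C\norm{\nabla^s\tilde{\g u}-S}{L^\infty}$.
\end{theorem}

\subsection{Regularity of the shear modulus}

\begin{definition}
We call $\mu$ regular if $\mu\in BV(\Omega)$, or if $\mu\in W^{1/p,p}(\Omega)$ for some $p\in(1,\infty)$. Accordingly we define a finite measure by
\[
\nu=|D\mu|\qquad\text{or}\qquad\nu(U)=\int_U\int_\Omega\frac{|\mu(x)-\mu(y)|^p}{|x-y|^{d+1}}\,dy\,dx .
\]
\end{definition}

Every $\mu\in W^{s,p}(\Omega)$ with $0<s\le1$ and $sp\ge1$ is regular. For rougher functions we use the modulus of continuity on a bounded open set $U$,
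\[
w_U(v,\rho)=\sup_{|z|\le\rho}\int_{\{x:[x,x+z]\subset U\}}|v(x+z)-v(x)|\,dx .
\]
It is at most $\rho|Dv|(U)$. The next remark shows that our assumption is weaker than those made on the strain in \cite{ABMS}.

\begin{remark}\label{rk:bv}
If $(\mu,\g u)$ is admissible and $S\in BV$, then $\mu\in BV$ and $|D\mu|\le C|DS|$. Indeed, inversion is Lipschitz on the set where $S$ takes its values, so $|D(S^{-1})|\le C|DS|$. Test the equation with $P_\e\g w$, where $P_\e$ is a mollification of $S^{-1}$ and $\g w\in C_c^\infty$. Letting $\e\to0$ gives $|\int\mu\nabla\cdot\g w|\le C\int|\g w|\,d|DS|$.
\end{remark}

\section{Shear modulus imaging: uniqueness and stability}\label{sec:main}

In this section $(\mu,\g u)$ is admissible in $\Omega$, and $\alpha\in L^\infty(\Omega)$ solves \eqref{eq:alpha}. We proceed as follows.
\begin{enumerate}
\item[(i)] Subsection \ref{ss:flat} shows that $\mu$ is nearly a laminate on most cubes, and gives a local estimate there.
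\item[(ii)] Subsection \ref{ss:null} determines the null space.
\item[(iii)] Subsection \ref{ss:pack} counts the cubes on which $\alpha$ oscillates by more than a multiple of $\norm F{L^\infty}$.
\item[(iv)] Subsection \ref{ss:stab} derives the stability estimates.
\end{enumerate}
The classical results (A1)--(A6) are stated in the appendix.

\subsection{Good and bad cubes}\label{ss:flat}

The letters $P,Q$ denote dyadic cubes. The side of $Q$ is $r_Q$, and $kQ$ is the concentric cube of side $kr_Q$. We write $v_K$ for the mean of $v$ on $K$, and set
\[
\osc_p(v,K)=\Big(\fint_K|v-v_K|^p\Big)^{1/p},\qquad\omega(Q)=\osc_1(\alpha,3Q),\qquad q=\frac{2d}{2d-1}.
\]
Thus $d/q=d-\frac12$. For a family $\mathcal F$ of dyadic cubes, let
\[
\|\mathcal F\|=\sum_{P\in\mathcal F}r_P^{d-1},\qquad\Psi(\mathcal F,Q)=\sum_{P\in\mathcal F,\ P\subset7Q,\ r_P\le r_Q}(r_P/r_Q)^{d-1/2}.
\]
We call $\|\mathcal F\|$ the size of $\mathcal F$. Summing a geometric series for each $P$ gives
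\begin{equation}\label{eq:shadow}
\sum_Qr_Q^{d-1}\Psi(\mathcal F,Q)\le C\|\mathcal F\|.
\end{equation}
With the distance $\mathsf d(s,t)=\min(|s-t|,1)$, define
\begin{gather*}
N_v(x,z)=\mathsf d(v(x-z),v(x))+\mathsf d(v(x),v(x+z))-\mathsf d(v(x-z),v(x+z))\ge0,\\
\beta_R(v,Q)=r_Q^{-2d}\iint_{\{x\pm z\in RQ\}}N_v(x,z)\,dx\,dz .
\end{gather*}

\begin{lemma}[Summability]\label{lem:sum}
Let $U$ be bounded and open, $v\in L^1(U)$ and $R\ge1$. Then
\[
\sum_{RQ\subset U,\ r_Q\ge2^{-n}}r_Q^{d-1}\beta_R(v,Q)\le C_R\,2^nw_U(v,R2^{-n}).
\]
In particular the sum over all $Q$ with $RQ\subset U$ is at most $C_R|Dv|(U)$.
\end{lemma}

\begin{proof}
Let $W(z)$ be the integral of $\mathsf d(v(x),v(x+z))$ over $\{x:[x,x+z]\subset U\}$. The integral of $N_v(\cdot,z)$ over $\{x:[x-z,x+z]\subset U\}$ is at most $2W(z)-W(2z)$. A pair $(x,z)$ is counted by at most $C_R$ cubes of side $2^{-j}$, and only if $|z|\le R2^{-j}$. These cubes therefore contribute at most
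\[
C_R\int_{|y|\le R}\big(2^{j+1}W(2^{-j}y)-2^jW(2^{1-j}y)\big)\,dy .
\]
The sum over $j\le n$ telescopes.
\end{proof}

Below, $\emptyset$ and $\R^d$ count as half-spaces.

\begin{lemma}[Rigidity]\label{lem:rig}
Let $Q$ be a unit cube, $R_n\to\infty$, and $v_n:R_nQ\to[0,1]$ with $\beta_{R_n}(v_n,Q)\to0$. A subsequence converges in $L^1_\loc(\R^d)$ to a function of $x\cdot e$, for some unit vector $e$. If the $v_n$ are indicators, the limit is the indicator of a half-space.
\end{lemma}

\begin{proof}
Suppose first that the $v_n$ are indicators and converge weakly-$*$ to $\theta$. For values $a,b,c\in\{0,1\}$ at $x-z,x,x+z$,
\[
\tfrac12N_v=b-ab-bc+ac=b(1-a)(1-c)+(1-b)ac .
\]
The middle expression involves only two points at a time, so it passes to the weak limit in $(x,z)$. Hence $b(1-a)(1-c)=(1-b)ac=0$ almost everywhere, with $a,b,c$ now the values of $\theta$.

Let $y,y'$ be density points of $\{\theta>0\}$. For $x$ near $(y+y')/2$, the set of $z$ with $\theta(x\pm z)>0$ has positive measure. So $\theta=1$ almost everywhere near $(y+y')/2$. The set of these density points is thus open and convex, and $\theta=1$ almost everywhere on it. The same argument applies to $1-\theta$. Two disjoint open convex sets that fill $\R^d$ up to a null set are half-spaces. As $\theta$ is an indicator, the convergence is strong.

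In general $N_{v_n}=\int_0^1N_{\1_{\{v_n>s\}}}ds$. Along a subsequence the first case applies to a countable dense set of levels $s$. So $v_n$ converges strongly. The limiting half-spaces are nested, hence parallel.
\end{proof}

\begin{proposition}[Local estimate]\label{prop:loc}
For every $\eta>0$ there is $L_0(\eta,M)$ with the following property. If $L\ge L_0$, $LQ\subset\Omega$ and $\beta_L(\mu/M,Q)\le1/L$, then for $K=3Q$ and $K=5Q$,
\begin{equation}\label{eq:good}
\osc_1(\alpha,K)\le L\Big(\fint_K|F|^q\Big)^{1/q}+\eta\osc_q(\alpha,K).
\end{equation}
\end{proposition}

\begin{proof}
Otherwise, after rescaling, we find $L_n\to\infty$, admissible pairs $(\mu_n,\g u_n)$ on $L_nQ$ with $\beta_{L_n}(\mu_n/M,Q)\to0$, and solutions $(\alpha_n,F_n)$ with
\[
(\alpha_n)_K=0,\quad\osc_q(\alpha_n,K)=1,\quad\osc_1(\alpha_n,K)>\eta,\quad\norm{F_n}{L^q(K)}\to0 .
\]
By Lemma \ref{lem:rig} we may assume $\mu_n\to\mu$ almost everywhere, with $\mu=\mu(x_1)$ in rotated coordinates.

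\emph{The limiting stress is a laminate.} By (A1), after subtracting rigid motions and extracting, $\g u_n\to\g u$ weakly in $H^1_\loc$ and strongly in $L^2_\loc$. Testing with $\chi(\g u_n-\g u)$, where $\chi$ is a cutoff, shows that $S_n\to S$ in $L^2_\loc$. So $(\mu,\g u)$ is admissible in $\R^d$. For $j>1$, difference quotients of $\g u$ in the direction $e_j$ solve the same equation. The Caccioppoli and Korn inequalities give
\[
\int_{B_\rho}|\partial_jS|^2\le C\rho^{-2}\int_{B_{2\rho}}|S|^2 .
\]
Applying this again to $\partial_j\g u$ gives $\int_{B_\rho}|\partial_j^2S|^2\le C\rho^{d-4}$. Hence $\partial_j^2S=0$, and $\partial_jS=0$ because $S$ is bounded. Thus $\sigma=\sigma(x_1)$, and $\sigma e_1$ is a nonzero constant vector.

\emph{The weak limit of $\alpha_n$ is zero.} Fix $p\in(1,q)$. We have $\nabla\cdot(\alpha_n\sigma)=\nabla\cdot G_n$, where $G_n=F_n+\alpha_n(\sigma-\sigma_n)\to0$ in $L^p(K)$. A weak limit $\alpha\in L^q(K)$ solves $\nabla\cdot(\alpha\sigma)=0$. So does its mollification $\alpha^\e$ in $x_2,\dots,x_d$, whence
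\[
(\partial_1\alpha^\e)\,\sigma e_1=-\sum_{j>1}(\partial_j\alpha^\e)\,\sigma e_j\in L^q_\loc .
\]
Therefore $\alpha^\e\in W^{1,q}_\loc$ and $\sigma\nabla\alpha^\e=0$. It follows that $\alpha$ is constant, hence zero.

\emph{The convergence is strong.} Divide $K$ into small equal cubes. Let $\bar\sigma$ be constant on each of them, equal to a value taken by $\sigma$ there. We can make $\norm{\sigma-\bar\sigma}{L^s(K)}$ as small as we like, where $1/s=1/p-1/q$. On each small cube,
\[
\bar\sigma\nabla\alpha_n=\nabla\cdot\big(G_n+\alpha_n(\bar\sigma-\sigma)\big),
\]
and the mean of $\alpha_n$ tends to zero. By (A2), $\limsup\norm{\alpha_n}{L^p(K)}\le C\norm{\sigma-\bar\sigma}{L^s(K)}$, with $C$ independent of the subdivision. This contradicts $\osc_1(\alpha_n,K)>\eta$.
\end{proof}

From now on $\eta$ is a small constant depending only on $d$. It must meet two smallness conditions, in Propositions \ref{prop:scale} and \ref{prop:pack}. We take $L\ge L_0(\eta,M)$, and also $L\ge2k_0$, where $k_0\ge100$ is the dimensional constant of Lemma \ref{lem:rh}.

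For open $U\subset\Omega$ let $\cQ(U)=\{Q:LQ\subset U\}$. A cube of $\cQ(U)$ is \emph{good} if $\beta_L(\mu/M,Q)\le1/L$, and \emph{bad} otherwise. Let $b_j$ be the size of the family of bad cubes of side $2^{-j}$ in $\cQ(U)$. Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:bad}
\sum_{j\le n}b_j\le C2^nw_U(\mu,L2^{-n}),\qquad\text{and}\qquad\sum_jb_j\le C\nu(U)\ \text{ if $\mu$ is regular.}
\end{equation}
In the fractional case the second bound is direct. A bad cube satisfies
\[
r_Q^{d-1}\le Cr_Q^{-d-1}\iint_{LQ\times LQ}|\mu(x)-\mu(y)|^p\,dx\,dy,
\]
and the sum of $r_Q^{-d-1}$ over the cubes with $x,y\in LQ$ is at most $C|x-y|^{-d-1}$.

\subsection{Null space of the shear-to-force operator}\label{ss:null}

\begin{theorem}[Uniqueness]\label{th:null}
Let $(\mu,\g u)$ be admissible. Assume that $w_U(\mu,\rho)=o(\rho\log\frac1\rho)$ as $\rho\to0$, for every ball $U\Subset\Omega$. Then every $\tilde\mu\in L^\infty(\Omega)$ with $A_{\g u}\tilde\mu=0$ is a constant multiple of $\mu$.
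\end{theorem}

The proof rests on an estimate at each scale. Let $\cM$ be the maximal function over cubes, extend $F$ by zero, and put
\[
F^*=(\cM|F|^{3/2})^{2/3},\qquad m(Q)=\Big(\fint_{3Q}(F^*)^q\Big)^{1/q}.
\]
For a function $f\ge0$ on $\cQ(U)$, write $\langle f\rangle_j=\sum_{Q\in\cQ(U),\,r_Q=2^{-j}}r_Q^{d-1}f(Q)$.

\begin{proposition}[Estimate at one scale]\label{prop:scale}
If $F\in L^2(\Omega)$, the excess $y=(\omega-2Lm)_+$ satisfies
\[
\langle y\rangle_j\le4\norm\alpha{L^\infty}\sum_{k\ge j}2^{-(k-j)/4}b_k .
\]
\end{proposition}

\begin{proof}
If $Q\in\cQ(U)$, $P\subset3Q$ and $r_P<r_Q$, then $P\in\cQ(U)$. Define
\[
\cT f(Q)=C_*\eta\Big(\fint_{3Q}\ \sup_{P\ni x,\ r_P<r_Q}f(P)^q\,dx\Big)^{1/q}.
\]
Apply the Fefferman--Stein inequality (A3) on the $6^d$ dyadic cubes $P\subset3Q$ of side $r_Q/2$. The means of $\alpha$ on two adjacent ones differ by at most $C\omega(P)$. This gives $\eta\osc_q(\alpha,3Q)\le\cT\omega(Q)$ for a dimensional constant $C_*$.

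The operator $\cT$ is monotone and subadditive. For small $\eta$ it halves the supremum norm, and $\cT m\le m/2$ by (A4). On a good cube, \eqref{eq:good} then gives $\omega\le Lm+\cT\omega\le2Lm+\cT y$. Hence on all of $\cQ(U)$,
\[
y\le2\norm\alpha{L^\infty}\1_{\rm bad}+\cT y .
\]
Since $y$ is bounded, iteration yields $y\le2\norm\alpha{L^\infty}\sum_{n\ge0}\cT^n\1_{\rm bad}$.

Finally $\cT f(Q)\le C\eta\sum(r_P/r_Q)^{d-1/2}f(P)$, the sum running over $P\subset3Q$ with $r_P<r_Q$. So $\langle\cT f\rangle_k\le C\eta\sum_{l>k}2^{-(l-k)/2}\langle f\rangle_l$. For small $\eta$, therefore, $\cT$ halves the quantity $\sum_{k\ge j}2^{-(k-j)/4}\langle f\rangle_k$. Summing over $n$ ends the proof.
\end{proof}

Let $a_j$ be the convolution of $\alpha$ with a standard mollifier of radius $2^{-j}$. If $x\in Q$ and $r_Q=2^{-j}$, then for $i=j$ and $i=j+1$,
\begin{equation}\label{eq:moll}
|a_i(x)-\alpha_{3Q}|+2^{-j}|\nabla a_i(x)|\le C\omega(Q).
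\end{equation}

\begin{proof}[Proof of Theorem \ref{th:null}]
Here $F=0$, so $y=\omega$. Fix a ball $U\Subset\Omega$. By \eqref{eq:bad}, $B_n:=\sum_{j\le n}b_j=o(n)$. Proposition \ref{prop:scale} gives
\[
\sum_{0\le j\le n}\langle\omega\rangle_j\le C\sum_{i\ge0}2^{-i/4}B_{n+i}=o(n).
\]
So $\langle\omega\rangle_j\to0$ along a subsequence. By \eqref{eq:moll}, $\nabla a_j\to0$ in $L^1_\loc(U)$ along this subsequence. Thus $\alpha$ is constant in each such ball, hence in $\Omega$.
\end{proof}

\subsection{A substitute for the closed range property}\label{ss:pack}

\begin{proposition}[Packing]\label{prop:pack}
Let $\mu$ be regular, $\norm F{L^\infty}\le\delta$ with $\delta>0$, and $\tau=40L\delta$. For every $Q_0\in\cQ(\Omega)$,
\[
h(Q_0):=\big\|\{Q\subset Q_0:\omega(Q)>\tau\}\big\|\le C\big(r_{Q_0}^{d-1}+\nu(LQ_0)\big),
\]
where $C$ depends only on $d$, $M$ and, in the fractional case, $p$.
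\end{proposition}

The point is that $C$ does not involve $\norm\alpha{L^\infty}/\delta$. The proof uses two lemmas in which the equation plays no role.

\begin{lemma}[Decomposition]\label{lem:dec}
Let $r_{Q_0}=1$, let $k\ge5$ be odd, $U=kQ_0$, $\alpha\in L^\infty((k+2)Q_0)$ and $\tau>0$. Let
\[
\cH=\{P\subset U:r_P\le1,\ \omega(P)>\tau\},\qquad T=\tau(1+\|\cH\|),
\]
and assume $T<\infty$. There are $\varphi,Z\in W^{1,1}(U)$ such that, with $g=\alpha-\varphi$ and $C=C(d,k)$:
\begin{itemize}
\item[(i)] $\norm{\nabla\varphi}{L^1(U)}+\norm g{L^3(U)}\le CT$;
\item[(ii)] $\osc_q(g,5Q)\le C\tau(1+\Psi(\cH,Q))$ for all $Q\subset Q_0$;
\item[(iii)] $\norm{2\alpha\nabla\varphi-\nabla Z}{L^1(U)}\le CT^2$ and $\norm{\alpha^2-2\alpha\varphi+Z}{L^1((k-2)Q_0)}\le CT\norm\alpha{L^{3/2}(U)}$.
\end{itemize}
Adding a constant to $\alpha$ adds the same constant to $\varphi$.
\end{lemma}

\begin{proof}
Call the cubes of $\cH$ heavy, and the other cubes of side at most $1$ in $U$ light. Let $H_j$ be the union of the heavy cubes of side $2^{-j}$. Put $\zeta_{-1}=1$, and for $j\ge0$,
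\[
\zeta_j=(1-2^j\dist(\cdot,H_j))_+,\qquad D_j=a_{j+1}-a_j,
\]
with $\zeta_j=0$ if $H_j$ is empty. Where $\zeta_j(x)<1$, the cube of side $2^{-j}$ containing $x$ is light. There \eqref{eq:moll} gives $|D_j|+2^{-j}|\nabla D_j|\le C\tau$. The index $n(x)=1+\max\{j:\zeta_j(x)>0\}$ belongs to $L^1(U)$, because $|\{\zeta_j>0\}|\le C2^{-j}\|\cH\|$ for $j\ge0$. Set
\[
\varphi=a_0+\sum_{j\ge0}\zeta_jD_j,\qquad Z=a_0^2+\sum_{j\ge0}\zeta_j(a_{j+1}^2-a_j^2).
\]
Then $g=\sum_{j\ge0}(1-\zeta_j)D_j$.

\emph{Gradients.} Differentiate the partial sums over $j<J$ and sum by parts. The boundary terms are bounded by a multiple of $2^J\zeta_{J-1}$. This tends to zero in $L^1$, since $\|\cH\|<\infty$. We obtain
\begin{align*}
\nabla\varphi&=\sum_{j\ge0}\big[(\zeta_{j-1}-\zeta_j)\nabla a_j+D_j\nabla\zeta_j\big],\\
2\alpha\nabla\varphi-\nabla Z&=\sum_{j\ge0}\big[2(\alpha-a_j)(\zeta_{j-1}-\zeta_j)\nabla a_j+(2\alpha-a_j-a_{j+1})D_j\nabla\zeta_j\big].
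\end{align*}
For $j\ge1$, each summand vanishes almost everywhere outside a union of \emph{light} cubes of side $2^{-j}$ or $2^{1-j}$, of total volume at most $C(|H_{j-1}|+|H_j|)$. For $j=0$ the same holds with volume $|U|$. By \eqref{eq:moll}, the means of the absolute values on such a cube are at most $C\tau2^j$ in the first line and $C\tau^22^j$ in the second. Both series thus converge in $L^1$, with sums bounded by $CT$ and $C\tau T$.

\emph{The remainder.} For $i\ge0$ let $n_i=\max(n,i)$ and $G_i=\tau(n_i-i)+|\alpha-a_{n_i}|$. The terms with $j\ge n_i$ telescope, so $|\sum_{j\ge i}(1-\zeta_j)D_j|\le CG_i$. We claim that for $Q\subset U$ of side $2^{-i}$,
\begin{equation}\label{eq:G}
\Big(\fint_QG_i^3\Big)^{1/3}\le C\tau\Big(1+\sum_{P\in\cH,\ P\subset3Q,\ r_P\le r_Q}(r_P/r_Q)^{d-1/2}\Big).
\end{equation}
Let $P'\subset U$ have side $2^{-l}$, $l\ge i$. Replace $\alpha$ by its mean on each maximal heavy subcube of $P'$. The new function has dyadic mean oscillation at most $C\tau$ in $P'$. It equals $\alpha$ on $P'\cap\{n_i=l\}$, and if this set is not empty then $P'$ is light. The John--Nirenberg inequality (A3) and \eqref{eq:moll} give
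\[
\int_{P'\cap\{n_i=l\}}|\alpha-a_l|^3\le C\tau^3|P'| .
\]
For $l>i$, the set $Q\cap\{n_i=l\}$ is covered by the cubes $3P$, with $P\subset3Q$ heavy of side $2^{1-l}$. Hence
\[
\int_QG_i^3\le C\tau^3\Big(|Q|+\sum_P|P|\big(1+\log(r_Q/r_P)\big)^3\Big),
\]
and \eqref{eq:G} follows.

With $i=0$ we get $\norm{G_0}{L^3(U)}\le CT$, which completes (i). For (ii), let $r_Q=2^{-i}$. The function $\sum_{j<i}(1-\zeta_j)D_j$ is $C\tau2^i$-Lipschitz, and we apply \eqref{eq:G} to the $5^d$ cubes that make up $5Q$. Lastly,
\[
\alpha^2-2\alpha\varphi+Z=\sum_{j\ge0}(1-\zeta_j)\big[(\alpha-a_j)^2-(\alpha-a_{j+1})^2\big].
\]
By the same telescoping, this is at most $CG_0\sup_j|a_j|$ in absolute value. H\"older's inequality and the maximal theorem complete (iii).
\end{proof}

\begin{lemma}[Reverse H\"older inequality on most cubes]\label{lem:rh}
There are an odd integer $k_0\ge100$ and a constant $C_0$, depending only on $d$, with the following property. Let $\varphi\in BV(k_0Q_0)$ and $\Lambda>0$. Outside a family of size at most $C_0|D\varphi|(k_0Q_0)/\Lambda$, every $Q\subset Q_0$ satisfies
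\[
\osc_q(\varphi,K)\le C_0\big(\Lambda+\osc_1(\varphi,K)\big)\quad\text{for at least one }K\in\{3Q,5Q\}.
\]
\end{lemma}

\begin{proof}
We may take $\Lambda=1$. Let $\e=14^{-d}$. Call a set $E$ \emph{flat} at $P$ if $|(E\triangle H)\cap100P|\le\frac\e2r_P^d$ for some half-space $H$. By Lemma \ref{lem:rig} there is $R_0\ge100$ such that $\beta_{R_0}(\1_E,P)\le1/R_0$ implies flatness. Take $k_0\ge R_0+7$.

Let $E_s=\{\varphi>s\}$, and let $\mathcal F_s$ be the family of cubes $P\subset7Q_0$, $r_P\le r_{Q_0}$, at which $E_s$ is not flat. Lemma \ref{lem:sum} and the coarea formula give $\int\|\mathcal F_s\|\,ds\le C|D\varphi|(k_0Q_0)$. By \eqref{eq:shadow} and Lemma \ref{lem:sum}, we may discard a family of the required size and assume
\begin{equation}\label{eq:keep}
\int_\R\Psi(\mathcal F_s,Q)\,ds<1,\qquad\beta_{100}(\varphi,Q)<\e/2 .
\end{equation}
Write $r=r_Q$, and let
\[
\theta_s(K)=\frac{\min(|K\cap E_s|,|K\setminus E_s|)}{|K|},\qquad J(K,\e)=\{s:\theta_s(K)\ge\e\}.
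\]
The set $J(K,\e)$ is an interval. Expanding $\varphi$ minus its median over the level sets gives
\begin{equation}\label{eq:layer}
\osc_q(\varphi,K)\le2\int_\R\theta_s(K)^{1/q}ds,\qquad\e|J(K,\e)|\le\osc_1(\varphi,K).
\end{equation}

\emph{Step 1: thin level sets.} Let $k\in\{3,5\}$ and $s\notin J((k+2)Q,\e)$. Let $E$ be whichever of $E_s$ and its complement is smaller in $(k+2)Q$. For a density point $x\in kQ$ of $E$, take the largest $P\ni x$ with $r_P\le r$ and $|E\cap3P|\ge2^{-d}r_P^d$. Since $|E\cap(k+2)Q|<2^{-d}r^d$, we have $r_P<r$. The triple of the parent of $P$ contains $5P$, so $|E\cap5P|<r_P^d$.

If $E$ were flat at $P$, the half-space $H$ would meet $3P$. It would then cover half of a cube of side $2r_P$ inside $5P$, forcing $|E\cap5P|>r_P^d$. So $P\in\mathcal F_s$. These cubes cover almost all of $E\cap kQ$, whence $\theta_s(kQ)^{1/q}\le\Psi(\mathcal F_s,Q)$. With \eqref{eq:keep} and \eqref{eq:layer},
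\begin{equation}\label{eq:thin}
\osc_q(\varphi,kQ)\le2|J((k+2)Q,\e)|+2 .
\end{equation}

\emph{Step 2: the remaining levels.} If $|J(5Q,\e)|\le3$, then $K=3Q$ works by \eqref{eq:thin}. Otherwise we claim that
\[
|J(7Q,\e)|\le|J(5Q,\e/2)|+6 .
\]
Then $K=5Q$ works, by \eqref{eq:thin} and \eqref{eq:layer}.

Suppose the claim fails. There are intervals $[a,a+3]\subset J(5Q,\e)$ and $[b,b+3]\subset J(7Q,\e)\setminus J(5Q,\e/2)$. By symmetry assume $b>a+3$. The set
\[
E_*=\{x\in5Q:a+2<\varphi(x)\le b+1\}
\]
has measure at least $\frac\e2r^d$. By \eqref{eq:keep} there are $s_1\in(a,a+1)$ and $s_2\in(b+2,b+3)$ such that the disjoint sets $\{\varphi\le s_1\}$ and $\{\varphi>s_2\}$ are flat at $Q$. Each has measure at least $\e r^d$ in $7Q$, so the associated half-spaces $H_1,H_2$ meet $7Q$. Thus there are unit vectors $n_i$ with
\[
H_i\supset\{y:(y-x)\cdot n_i>13r\}\quad\text{for all }x\in7Q .
\]
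If $n_1\cdot n_2\ge0$, then $H_1\cap H_2\cap100Q$ contains the ball $B(x+14r(n_1+n_2),r)$, contrary to disjointness. So $n_1\cdot n_2<0$.

For $x\in E_*$ and $z\in B(14r(n_2-n_1),r)$ we now have $x-z\in H_1\cap100Q$ and $x+z\in H_2\cap100Q$. Apart from a set of $z$ of measure at most $\e r^d$, it follows that $\varphi(x-z)\le s_1$ and $\varphi(x+z)>s_2$. The three values of $\varphi$ are then at mutual distance at least $1$, so $N_\varphi(x,z)=1$. Therefore $\beta_{100}(\varphi,Q)\ge\e/2$, which contradicts \eqref{eq:keep}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
Let $U=LQ_0$ and $h^*=\sup\{h(Q'):Q'\in\cQ(U)\}$. Since $m\le\delta$, we have $y\ge38L\delta$ on every cube with $\omega>\tau$. So $h^*<\infty$, by Proposition \ref{prop:scale} and \eqref{eq:bad}. This is the only use of that proposition here.

Fix $Q'\in\cQ(U)$. As $L\ge2k_0$, the dyadic cubes of side $r_{Q'}/2$ in $k_0Q'$ belong to $\cQ(U)$. Apply Lemma \ref{lem:dec}, rescaled, on $k_0Q'$. Its family $\cH$ has size at most $C(r_{Q_0}^{d-1}+h^*)$.

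Let $B\ge1$, and apply Lemma \ref{lem:rh} to $\varphi$ with $\Lambda=B\tau$. Discard the exceptional cubes of that lemma, and those with $\Psi(\cH,Q)>B$. By Lemma \ref{lem:dec}(i) and \eqref{eq:shadow}, the discarded cubes have size at most $C_1(r_{Q_0}^{d-1}+h^*)/B$. By Lemma \ref{lem:dec}(ii), every other $Q\subset Q'$ has some $K\in\{3Q,5Q\}$ with
\[
\osc_q(\alpha,K)\le C_1\big(B\tau+\osc_1(\alpha,K)\big).
\]
Here $C_1\ge1$ depends only on $d$. Choose $B=2C_1$, and require $\eta\le1/(40C_1B)$.

If such a cube $Q$ is also good, \eqref{eq:good} gives
\[
\osc_1(\alpha,K)\le L\delta+\frac\tau{40}+\frac12\osc_1(\alpha,K).
\]
So $\osc_1(\alpha,K)\le\tau/10$, and $\omega(Q)\le2(5/3)^d\osc_1(\alpha,K)<\tau$. Every cube counted by $h(Q')$ is therefore bad or discarded. By \eqref{eq:bad},
\[
h^*\le C\nu(U)+\tfrac12\big(r_{Q_0}^{d-1}+h^*\big),
\]
and the result follows.
\end{proof}

\subsection{Stability estimates in $L^2$}\label{ss:stab}

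\begin{theorem}[Lipschitz stability]\label{th:lip}
Let $(\mu,\g u)$ be admissible, with $\mu$ regular, and let $\Omega'\Subset\Omega$. For every $\tilde\mu\in L^\infty(\Omega)$ there is $t\in\R$ such that
\[
\norm{\tilde\mu-t\mu}{L^{d'}(\Omega)}+\norm{\tilde\mu-t\mu}{L^2(\Omega')}\le C\big(1+\nu(\Omega)\big)\norm{A_{\g u}\tilde\mu}{-1,\infty}.
\]
The constant $C$ depends only on $\Omega,\Omega',M$ and, in the fractional case, $p$. One can take $\Omega'=\Omega$ if $d=2$. One can also do so if $d=3$ and
\begin{equation}\label{eq:growth}
\nu(\Omega\cap B(x,\rho))\le c_0\rho\qquad\text{for all }x\in\partial\Omega,\ \rho>0,
\end{equation}
in which case $C$ depends on $c_0$ as well.
\end{theorem}

By Remark \ref{rk:bv}, an admissible pair with a strain as in Theorem \ref{th:old} has $\nu(B(x,\rho))\le C\rho^{d-1}$. Such pairs are therefore covered on all of $\Omega$ in both dimensions.

\begin{proof}
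Take any $\delta>\norm{A_{\g u}\tilde\mu}{-1,\infty}$, and $F$ in \eqref{eq:alpha} with $|F|\le\delta$. Let $L'=L+10$. We first prove that, whenever $L'Q_0\subset\Omega$,
\begin{equation}\label{eq:local}
\osc_2(\alpha,3Q_0)\le C\delta\big(1+r_{Q_0}^{1-d}\nu(L'Q_0)\big).
\end{equation}
By scaling, let $r_{Q_0}=1$. Apply Lemma \ref{lem:dec} with $k=11$ and $\tau=40L\delta$. Proposition \ref{prop:pack} gives $T\le C\delta(1+\nu(L'Q_0))$. Subtract a constant from $\alpha$ so that $\varphi$ has mean zero on $11Q_0$. The Sobolev--Poincar\'e inequality then gives
\[
\norm\varphi{L^{d'}(11Q_0)}+\norm\alpha{L^{d'}(11Q_0)}\le CT .
\]
For $d=2$ this is \eqref{eq:local}.

Let $d=3$, and place the origin at the centre of $Q_0$. On a set $I\subset(3,4)$ of radii with $|I|\ge\frac12$, the $W^{1,1}$ norm of $\varphi$ on the sphere $\partial B_\rho$ is at most $CT$. These spheres are two-dimensional, so the $L^2$ norm of $\varphi$ on them is at most $CT$ too. The cutoff $\chi(x)=|I\cap(|x|,4)|/|I|$ equals $1$ on $3Q_0$, is supported in $9Q_0$, and satisfies
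\begin{equation}\label{eq:slice}
\int|\nabla\chi|\,\alpha^2\le2\int|\nabla\chi|\,(\varphi^2+g^2)\le CT^2 .
\end{equation}
By (A1), after subtracting a rigid motion, $\g u$ is bounded by a constant in $W^{1,4}(9Q_0)\subset L^\infty$. Let $\g v=\chi\g u$. Then $\varphi\g v$ and $Z\g v$ are compactly supported $W^{1,1}$ fields. They are valid test functions in \eqref{eq:alpha}, where all the fields are bounded. Test the second equation with $2\varphi\g v$ and the first with $Z\g v$, and subtract:
\[
\int\alpha^2\sigma:\nabla\g v=\int(\alpha^2-2\alpha\varphi+Z)\,\sigma:\nabla\g v+2\int F:\nabla(\varphi\g v)-\int\g v\cdot\sigma(2\alpha\nabla\varphi-\nabla Z).
\]
The function $\sigma:\nabla\g v=\chi\mu|S|^2+\g u\cdot\sigma\nabla\chi$ is bounded. By Lemma \ref{lem:dec}(i) and (iii), the right-hand side is at most $CT^2$. Since $\mu|S|^2$ is bounded below, \eqref{eq:slice} gives $\int\chi\alpha^2\le CT^2$. This proves \eqref{eq:local}.

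Now let $\mathcal W$ be the family of maximal dyadic cubes $W$ with $2L'W\subset\Omega$. The cubes $L'W$ have bounded overlap. For $s\in\{d',2\}$, the chain inequality (A5) and \eqref{eq:local} give
\[
\inf_t\norm{\alpha-t}{L^s(\Omega)}^s\le C\delta^s\Big(1+\sum_{W\in\mathcal W}r_W^{d-(d-1)s}\nu(L'W)^s\Big).
\]
For $s=d'$ the exponent of $r_W$ is zero, and the sum is at most $C\nu(\Omega)^{d'}$. For $d=3$ and $s=2$, condition \eqref{eq:growth} gives $\nu(L'W)\le Cr_W$, and the sum is at most $C\nu(\Omega)$. Without \eqref{eq:growth}, only finitely many $W$ meet $\Omega'$. On each of them, \eqref{eq:local} and the $L^{d'}$ bound control $\alpha-t$ in $L^2$.

We conclude by writing $\tilde\mu-t\mu=\mu(\alpha-t)$ and letting $\delta$ decrease to $\norm{A_{\g u}\tilde\mu}{-1,\infty}$.
\end{proof}

\begin{theorem}[Stability for an $H^{-1}$ residual]\label{th:log}
Let $(\mu,\g u)$ be admissible, with $\mu$ regular. If $|\tilde\mu|\le M$ and $\norm{A_{\g u}\tilde\mu}{-1,2}\le\varrho$, where $0<\varrho\le\frac12$, then
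\[
\inf_t\norm{\tilde\mu-t\mu}{L^{d'}(\Omega)}\le\frac{C(1+\nu(\Omega))}{\log(1/\varrho)} .
\]
\end{theorem}

\begin{proof}
We may assume that $\varrho$ is small. Take $F$ with $\norm F{L^2}\le2\varrho$ and work with $U=\Omega$. The maximal theorem gives $\norm{F^*}{L^2}\le C\varrho$, so $\langle m\rangle_j\le C2^j\varrho$. Let $n=\lfloor\frac14\log_2(1/\varrho)\rfloor$. By Proposition \ref{prop:scale} and \eqref{eq:bad}, $\sum_j\langle y\rangle_j\le C\nu(\Omega)$. So some $j\in[n,2n]$ satisfies
\[
\langle\omega\rangle_j\le C\big(\varrho^{1/2}+\nu(\Omega)/n\big)=:X .
\]
For large $j$ the domains $\Omega_j=\{x\in\Omega:\dist(x,\partial\Omega)>2L2^{-j}\}$ are connected and uniformly Lipschitz. By \eqref{eq:moll}, $\norm{\nabla a_j}{L^1(\Omega_j)}\le CX$ and $\norm{\alpha-a_j}{L^1(\Omega_j)}\le C2^{-j}X$. Moreover $|\Omega\setminus\Omega_j|\le C2^{-j}$ and $|\alpha|\le M^2$. With $t$ the mean of $a_j$ on $\Omega_j$, the Sobolev--Poincar\'e inequality gives
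\[
\norm{\alpha-t}{L^{d'}(\Omega)}\le C\big(X+(2^{-j}(1+X))^{1/d'}\big)\le C\big(X+2^{-n/d'}\big).\qedhere
\]
\end{proof}

\begin{theorem}[Reconstruction from noisy data]\label{th:noise}
Let $(\mu,\g u)$ be admissible, with $\mu$ regular. Let $r\in\{2,\infty\}$, and let $\tilde{\g u}$ be any field with $\e:=\norm{\nabla^s\tilde{\g u}-\nabla^s\g u}{L^r(\Omega)}<\infty$. The function $\mu'\mapsto\norm{A_{\tilde{\g u}}\mu'}{-1,r}$ attains its minimum on
\[
\mathcal K=\Big\{\mu':0\le\mu'\le M,\ \int_\Omega\mu'=\int_\Omega\mu\Big\}.
\]
For $r=\infty$, every minimizer $\tilde\mu$ satisfies
\[
\norm{\tilde\mu-\mu}{L^{d'}(\Omega)}+\norm{\tilde\mu-\mu}{L^2(\Omega')}\le C\big(1+\nu(\Omega)\big)\e,
\]
with $\Omega'$ as in Theorem \ref{th:lip}. For $r=2$ and $0<\e\le\frac12$, every minimizer satisfies $\norm{\tilde\mu-\mu}{L^{d'}(\Omega)}\le C(1+\nu(\Omega))/\log(1/\e)$.
\end{theorem}

This applies in particular when $\tilde{\g u}$ is the exact displacement of another medium $\tilde\mu\in\mathcal K$, which need not be regular.

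\begin{proof}
The set $\mathcal K$ is weakly-$*$ compact and the functional is weakly-$*$ lower semicontinuous, so minimizers exist. Since $\mu\in\mathcal K$,
\[
\norm{A_{\g u}\tilde\mu}{-1,r}\le\norm{A_{\tilde{\g u}}\tilde\mu}{-1,r}+M\e\le\norm{A_{\tilde{\g u}}\mu}{-1,r}+M\e\le2M\e .
\]
Apply Theorem \ref{th:lip} or Theorem \ref{th:log}. The normalization gives $|t-1|\int\mu\le\norm{\tilde\mu-t\mu}{L^1}$, so $t$ may be replaced by $1$.
\end{proof}

\section{Counterexamples in the static case}\label{sec:ex}

We work in the plane. A planar example extends to $d=3$ by taking $\mu,u_1,u_2$ independent of $x_3$ and $u_3=x_3$. For a small $\e>0$, we look for the stress and the modulus in the form
\[
\sigma=\begin{pmatrix}\partial_2^2\Phi&-\partial_1\partial_2\Phi\\-\partial_1\partial_2\Phi&\partial_1^2\Phi\end{pmatrix},\qquad\Phi=\frac{x_2^2}2+\e\psi,\qquad\frac1\mu=1+\e k .
\]
Then $\nabla\cdot\sigma=0$. By (A6), $\sigma/\mu$ is a strain if and only if
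\begin{equation}\label{eq:plate}
\Delta^2\psi+\partial_2^2k=-\e\,\nabla^2:(kD^2\psi),\qquad\text{where }\nabla^2:G=\sum_{i,j}\partial_i\partial_jG_{ij}.
\end{equation}
Also $\det\sigma=\e\,\partial_1^2\psi+\e^2\det D^2\psi$. So we need bounded $k$ and $D^2\psi$, with $|\partial_1^2\psi|$ bounded below.

\subsection{A transition between two laminates}

Let $\varsigma$ be $1$-periodic, equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$. Let $\varsigma_2$ be its periodic second primitive of mean zero. For an integer $\ell\ge1$ and $\g n=(1,1)$, the laminate $\cL_j$, $j\ge0$, is the pair
\[
\psi=(2^j\ell)^{-2}\varsigma_2(2^j\ell\,x\cdot\g n),\qquad k=-4\varsigma(2^j\ell\,x\cdot\g n).
\]
It solves \eqref{eq:plate}: the left-hand side vanishes, and $kD^2\psi=-4\,\g n\otimes\g n$ is constant.

\begin{proposition}[Transition layer]\label{prop:cell}
There is $\ell$ such that, for all small $\e$, equation \eqref{eq:plate} has a solution in $\R^2$ with the following properties:
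\begin{itemize}
\item[(i)] it is $1$-periodic in $x_1$, equal to $\cL_0$ for $x_2>\frac34$ and to $\cL_1$ for $x_2<\frac14$;
\item[(ii)] $k$ and $D^2\psi$ are in $BV_\loc$ and are bounded uniformly in $\e$;
\item[(iii)] $|\partial_1^2\psi|\ge\frac12$ almost everywhere.
\end{itemize}
\end{proposition}

We first solve the equation for $\e=0$. Take a smooth $\theta:\R\to[0,\frac14]$, equal to $\frac14$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Set
\[
(s_0,s_1,s_2,s_3)=(0,\tfrac12-\theta,\tfrac12,\tfrac12+\theta),\qquad s_{i+4}=s_i+1 .
\]
With $B_5$ the fifth Bernoulli polynomial and $\{\cdot\}$ the fractional part, let
\[
Y(s,t)=\frac1{60}\sum_{i=0}^3(-1)^{i+1}B_5(\{s-s_i(t)\}).
\]
Then $Y\in W^{4,\infty}(\R^2)$, and $\partial_s^4Y=(-1)^i$ for $s_i(t)<s<s_{i+1}(t)$. This pattern is $\varsigma(s)$ for $t\ge\frac23$ and $\varsigma(2s)$ for $t\le\frac13$. Put
\[
\Xi(x)=\ell^{-4}Y(\ell\,x\cdot\g n,x_2),\qquad\psi_0=\partial_2^2\Xi,\qquad k_0=-\Delta^2\Xi .
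\]
Then $\Delta^2\psi_0+\partial_2^2k_0=0$. The pair $(\psi_0,k_0)$ is $\cL_0$ for $x_2\ge\frac23$ and $\cL_1$ for $x_2\le\frac13$. Moreover $\partial_1^2\psi_0=\pm1+O(1/\ell)$.

Fix $\ell$ so large that $|\partial_1^2\psi_0|\ge\frac34$, and that the curves $\ell\,x\cdot\g n=s_i(x_2)$ are smooth graphs $x_2=\gamma_i(x_1)$ with $-2\le\gamma_i'\le-\frac12$. They are ordered, and may touch. On each layer $V_i=\{\gamma_i<x_2<\gamma_{i+1}\}$, the functions $k_0$ and $D^2\psi_0$ are restrictions of smooth functions.

Let $\Sigma=\{\frac14\le x_2\le\frac34\}$. Let $X$ be the space of functions $f$ that are $1$-periodic in $x_1$, vanish outside $\Sigma$, and agree on each $V_i$ with some $f_i\in W^{1,4}(\R^2)$. Its norm is $\sup_i\inf\norm{f_i}{W^{1,4}}$, the infimum being over such $f_i$. This is a Banach space, continuously embedded in $L^\infty\cap BV_\loc$. Products are bounded on $X$, and so is multiplication by $k_0$ or by an entry of $D^2\psi_0$.

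\begin{lemma}[Right inverse]\label{lem:inv}
There is a linear map $\mathcal R:G\mapsto(\psi,k)$ on $X^{2\times2}$ such that $\psi$ and $k$ are $1$-periodic in $x_1$, vanish outside $\Sigma$, and satisfy
\[
\Delta^2\psi+\partial_2^2k=\nabla^2:G,\qquad\norm{D^2\psi}X+\norm kX\le C\norm GX .
\]
\end{lemma}

\begin{proof}
Replacing the unknown $k$ by $k+2\partial_1^2\psi+\partial_2^2\psi$, it suffices to treat the operator $\partial_1^4\psi+\partial_2^2k$. Split $G$ by a smooth cutoff in $x_2$ into parts supported in $\{x_2\le0.6\}$ and in $\{x_2\ge0.4\}$. We treat the first part. The second is handled in the same way, with the kernels below reflected through the origin.

\emph{A conic fundamental solution.} Take $b\in C_c^\infty(-\frac14,\frac14)$ with $\int b=1$ and $\int s^jb=0$ for $j=1,2,3$. The moments of $(s^2b')'$ of order at most $3$ vanish. So $(s^2b')'=-a''''$ for some $a\in C_c^\infty(-\frac14,\frac14)$. Define
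\[
E_1=x_2^2\,a(x_1/x_2),\qquad E_2=b(x_1/x_2)\qquad\text{for }x_2>0,
\]
and extend both by zero. The distribution $\partial_1^4E_1+\partial_2^2E_2$ vanishes away from the origin and is homogeneous of degree $-2$. It is therefore a multiple of the Dirac mass. The multiple is $1$, because $\int E_2\,dx_1=(x_2)_+$.

Set $\psi^+=E_1*(\nabla^2:G)$ and $k^+=E_2*(\nabla^2:G)$. They solve the equation, are periodic, vanish for $x_2<\frac14$, and are smooth for $x_2>0.6$. Both $D^2\psi^+$ and $k^+$ are sums of terms $\partial_l(K*f)$ with $f\in X$. Here $K$ is smooth away from the origin, homogeneous of degree $-1$, and supported in the cone $\{|x_1|\le x_2/4\}$.

\emph{Regularity in the layers.} Let $H_i$ be the indicator of $\{x_2>\gamma_i(x_1)\}$. Then $f=\sum f_i(H_i-H_{i+1})$, and we may take the $f_i$ with supports of bounded diameter near $V_i\cap\Sigma$. Only finitely many terms matter in a given bounded set. So it suffices to show, for one graph $\gamma$ and one compactly supported $f\in W^{1,4}$, that $\partial_l(K*(fH))$ is locally $W^{1,4}$ up to the graph on each side, with the corresponding bound.

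Write $y(t)=(t,\gamma(t))$. We have
\[
\partial_l(K*(fH))=K*(H\partial_lf)+I,\qquad I(x)=\int_\R K(x-y(t))\,\tilde f(y(t))\,dt,
\]
where $\tilde f=-\gamma'(x_1)f$ if $l=1$ and $\tilde f=f$ if $l=2$. The first term is in $W^{1,4}_\loc$ by the Calder\'on--Zygmund theorem.

Because $|\gamma'|\le2$ and the cone is narrow, $I$ vanishes below the graph. At a point with $\lambda=x_2-\gamma(x_1)>0$, only points $y(t)$ at distance comparable to $\lambda$ contribute. Hence $|I|\le C\norm f{L^\infty}$.

For a straight line in place of the graph, $\int K(x-y(t))\,dt$ is constant above the line, by homogeneity. Comparing $\gamma$ with its tangent at $x_1$ thus gives $|\int\nabla K(x-y(t))\,dt|\le C\lambda^{-3}\lambda^2\lambda=C$. Now subtract from $\tilde f$ its mean on a ball $B(x,C\lambda)$. The trace and Poincar\'e inequalities yield
\[
|\nabla I(x)|\le C\fint_{B(x,C\lambda)}|\nabla\tilde f|+C\norm f{L^\infty}.
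\]
By the maximal theorem, $I$ is locally $W^{1,4}$ up to the graph. It extends across the graph as a $W^{1,4}_\loc$ function, as required.

\emph{Support.} Let $\vartheta(x_2)$ be smooth, equal to $1$ for $x_2\le0.65$ and to $0$ for $x_2\ge0.7$. The error
\[
e=\partial_1^4(\vartheta\psi^+)+\partial_2^2(\vartheta k^+)-\nabla^2:G
\]
is smooth, periodic, and supported in $\{0.65\le x_2\le0.7\}$. Each of its derivatives is bounded by a multiple of $\norm G{L^\infty}$. Over a period it is orthogonal to $1$ and $x_2$. Hence, for $j=0,1$, we can write $\int x_2^je\,dx_2=p_j''''(x_1)$ with $p_j$ periodic of mean zero.

Choose $c_j\in C_c^\infty(0.65,0.7)$ with $\int x_2^ic_j\,dx_2=\delta_{ij}$ for $i,j\in\{0,1\}$, and let $\psi^-=\sum_jp_j(x_1)c_j(x_2)$. The first two moments in $x_2$ of $e-\partial_1^4\psi^-$ vanish. So this function equals $\partial_2^2k^-$, with $k^-$ smooth, periodic and supported in the same strip. The pair $(\vartheta\psi^+-\psi^-,\vartheta k^+-k^-)$ has all the required properties.
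\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
For $G\in X^{2\times2}$ put $(\psi,k)=(\psi_0,k_0)+\mathcal RG$. The field $kD^2\psi+4\,\g n\otimes\g n$ vanishes outside $\Sigma$, so it belongs to $X^{2\times2}$. For small $\e$, the map
\[
G\longmapsto-\e\,(kD^2\psi+4\,\g n\otimes\g n)
\]
is a contraction of the unit ball of $X^{2\times2}$. Its fixed point has norm $O(\e)$ and yields a solution of \eqref{eq:plate}. Properties (i)--(iii) follow.
\end{proof}

The transition layers can be stacked. Let $t_j\in2^{-j}\mathbb N$, $j\ge j_0$, tend to zero and satisfy $t_{j+1}+2^{-j-1}\le t_j$. With $(\psi,k)$ from Proposition \ref{prop:cell}, use on the strip $\{t_j<x_2<t_j+2^{-j}\}$ the pair
\[
\big(4^{-j}\psi(2^j(x-t_je_2)),\ k(2^j(x-t_je_2))\big).
\]
It equals $\cL_j$ near the top of the strip and $\cL_{j+1}$ near the bottom. Fill the gaps, and the region above the first strip, with the matching laminates. We obtain a solution of \eqref{eq:plate} in $\{x_2>0\}$, still denoted $(\psi,k)$. For small $\e$ it defines an admissible pair $(\mu,\g u)$ there, for some $M$, and $\mu=1+O(\e)$.

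In $\{0<x_2<t_j+2^{-j}\}$ this solution is $2^{-j}$-periodic in $x_1$, and
\begin{equation}\label{eq:decay}
|\psi|\le C4^{-j},\qquad|\nabla\psi|\le C2^{-j}.
\end{equation}
In dimension $d$, the variation of $(\mu,S)$ on a cube of side $2^{-j}$, intersected with $\{x_2\ge t_{j+1}\}$, is at most $C2^{-j(d-1)}$.

\subsection{Loss of uniqueness}

\begin{theorem}[Sharpness of the regularity assumptions]\label{th:ex}
Let $d\in\{2,3\}$. There is an admissible pair $(\mu,\g u)$ in $\R^d$, with $\mu$ as close to $1$ in $L^\infty$ as one wishes, such that:
\begin{itemize}
\item[(i)] $w_U(\mu,\rho)+w_U(S,\rho)=O(\rho\log\frac1\rho)$ as $\rho\to0$, for every bounded open set $U$;
\item[(ii)] $\tilde\mu=(1+\1_{\{x_2>0\}})\mu$ also satisfies $\nabla\cdot(\tilde\mu\nabla^s\g u)=0$.
\end{itemize}
In particular $\mu$, $\tilde\mu$ and $S$ belong to $W^{s,p}_\loc$ whenever $s>0$, $p\ge1$ and $sp<1$.
\end{theorem}

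\begin{proof}
Take $d=2$ and $t_j=2^{-j}$, $j\ge0$. By (A1), $\g u$ is continuous up to the line $\{x_2=0\}$. We first show that its trace is affine.

In $\{0<x_2<2^{1-j}\}$ the field $\g u(x+2^{-j}e_1)-\g u(x)$ has zero strain, so it is a rigid motion. Its first component is the integral of $S_{11}$ over a horizontal period. Where the medium is a laminate, $S_{11}=(1-4\e\varsigma)(1+\e\varsigma)$ has mean $1-4\e^2$, independently of $x_2$. The rigid motion therefore has no rotation and is a constant vector $\g c_j$. Since $\g c_j=2\g c_{j+1}$, the trace is affine by continuity. After subtracting a rigid motion, $u_2(x_1,0)=0$.

Extend $\mu$ and $u_1$ evenly in $x_2$, and $u_2$ oddly. Then $\g u\in H^1_\loc(\R^2)$, and below the line $\mu\nabla^s\g u$ is the stress generated by the even extension of $\Phi$. By \eqref{eq:decay}, $\Phi$ and $\nabla\Phi$ vanish on the line. Hence $\Phi\1_{\{x_2>0\}}$ and $\Phi\1_{\{x_2<0\}}$ are both in $W^{2,\infty}_\loc$. It follows that $\sigma\1_{\{x_2>0\}}$ and $\sigma\1_{\{x_2<0\}}$ are separately divergence free. This gives admissibility and (ii).

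Each dyadic strip contributes a bounded amount to the variation of $(\mu,S)$ in $U$. So the variation in $U\cap\{|x_2|>\rho\}$ is $O(\log\frac1\rho)$. The strip $\{|x_2|\le2\rho\}$ contributes $O(\rho)$ to $w_U$, and (i) follows. As the functions are bounded, their increments of length $\rho$ have local $L^p$ norm $O((\rho\log\frac1\rho)^{1/p})$. This implies the last assertion.
\end{proof}

\subsection{Optimality of the norms}

\begin{proposition}\label{prop:norms}
Let $1\le p<\infty$ and $1\le r\le\infty$ satisfy $\frac1p-\frac1r<\frac1{d'}$. On the cone $\Omega=\{x:|x-x_2e_2|<x_2<1\}$ there is an admissible pair with $\mu,S\in BV(\Omega)$ for which no constant $C$ satisfies
\[
\inf_t\norm{\tilde\mu-t\mu}{L^p(\Omega)}\le C\norm{A_{\g u}\tilde\mu}{-1,r}\qquad\text{for all }\tilde\mu\in L^\infty(\Omega).
\]
\end{proposition}

Thus neither exponent in the pair $(p,r)=(d',\infty)$ of Theorem \ref{th:lip} can be improved. The case $p=r=2$ is the closed range inequality of Theorem \ref{th:old}. The case $d=3$, $(p,r)=(2,\infty)$ shows that some restriction such as \eqref{eq:growth} is needed for the global $L^2$ bound.

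\begin{proof}
Choose $b\in(0,1/d')$ so close to $1/d'$ that $b>(1-b)\,d\,(\frac1p-\frac1r)$. Stack the layers with $t_j=2^{-j}\lceil2^{bj}\rceil$, starting from a large $j_0$. The variation of $(\mu,S)$ in $\Omega$ is at most $C+C\sum_j2^jt_j^d$. This is finite, since $d(1-b)>1$.

Let $\alpha_j=(1-x_2/t_j)_+$ and $\tilde\mu_j=\alpha_j\mu$. Then $\inf_t\norm{\tilde\mu_j-t\mu}{L^p}\ge ct_j^{d/p}$. On the other hand,
\[
\nabla\cdot(\alpha_j\sigma)=\alpha_j'\,\sigma e_2=\partial_1\big[\e\alpha_j'(x_2)\,(-\partial_2\psi\,e_1+\partial_1\psi\,e_2)\big].
\]
By \eqref{eq:decay}, $\norm{A_{\g u}\tilde\mu_j}{-1,r}\le C2^{-bj}t_j^{d/r}$. By the choice of $b$, this is $o(t_j^{d/p})$.
\end{proof}

\section{Concluding remarks}

One displacement field with bounded, uniformly invertible strain determines a shear modulus of bounded variation with Lipschitz stability, although the closed range inequality can fail. In the Sobolev scale the exact condition is $sp\ge1$. In terms of the $L^1$ modulus of continuity, uniqueness is lost at $\rho\log\frac1\rho$.

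Our results concern bounded competitors $\tilde\mu$. We do not know whether, for a general $\mu\in BV$, the null space of $A_{\g u}$ can contain unbounded elements of $L^2$. We make no claim about the optimality of the rate in Theorem \ref{th:log}, or about strains that degenerate or blow up.

\appendix
\section{Notations and tools}

The divergence of a matrix field is taken row by row, and $A:B=\sum A_{ij}B_{ij}$. Besides standard facts on Sobolev and $BV$ functions, maximal functions and singular integrals, we use the following results.

\begin{itemize}
\item[(A1)] \emph{Korn's inequality} \cite{DRS}. Let $K$ be a ball or a cube and $1<p<\infty$. If $\nabla^s\g u\in L^p(K)$, there is a rigid motion $\g r$ with $\norm{\g u-\g r}{W^{1,p}(K)}\le C\norm{\nabla^s\g u}{L^p(K)}$.

\item[(A2)] \emph{Ne\v cas' inequality} \cite{DRS}. If $1<p<\infty$, $f\in L^p(K)$ and $\nabla f=\nabla\cdot G$ in a cube $K$, then $\norm{f-f_K}{L^p(K)}\le C_p\norm G{L^p(K)}$.

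\item[(A3)] \emph{Fefferman--Stein and John--Nirenberg inequalities} \cite{St,DRS}. For $x\in Q$, let $f^\sharp(x)$ be the supremum of $\osc_1(f,P)$ over the dyadic cubes with $x\in P\subset Q$. For $1<p<\infty$,
\[
\osc_p(f,Q)\le C_p\Big(\fint_Q(f^\sharp)^p\Big)^{1/p}\le C_p\norm{f^\sharp}{L^\infty(Q)} .
\]

\item[(A4)] \emph{Coifman--Rochberg lemma} \cite{St}. If $f\in L^1(\R^d)$ and $0<s<1$, then $\cM((\cM f)^s)\le C_s(\cM f)^s$. We use it with $f=|F|^{3/2}$ and $s=2q/3$.

\item[(A5)] \emph{Chain inequality} \cite{Bo,DRS}. Let $k\ge6$, and let $\mathcal W$ be the family of maximal dyadic cubes with $kW\subset\Omega$. For $1<s<\infty$,
\[
\inf_t\norm{f-t}{L^s(\Omega)}^s\le C(\Omega,k,s)\sum_{W\in\mathcal W}\int_{3W}|f-f_{3W}|^s .
\]

\item[(A6)] \emph{Saint-Venant's condition} \cite{Ci}. In a simply connected planar domain, a symmetric field $S\in L^2_\loc$ is the strain of some $\g u\in H^1_\loc$ if and only if $\partial_2^2S_{11}+\partial_1^2S_{22}-2\partial_1\partial_2S_{12}=0$.
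\end{itemize}

\end{document}
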